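\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hil}{\mathcal H}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Benjamin-Ono-Zakharov-Kuznetsov equation]{A short proof of
low regularity well-posedness for the Benjamin-Ono-Zakharov-Kuznetsov
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunha and Pastor proved that the Benjamin-Ono-Zakharov-Kuznetsov
equation is locally well-posed in $H^s(\R^2)$ for $s>11/8$. We give an
elementary proof of their theorem, valid for all $s>5/4$. A damping term
is added to both sides of the equation, and Duhamel's formula for the
damped semigroup then controls the gradient of the solution directly.
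The proof needs no Strichartz inequality, Littlewood-Paley theory,
subdivision of the time interval or fractional commutator estimate.
Their result in weighted spaces is also recovered.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Benjamin-Ono (BO) equation $u_t+\Hil u_{xx}+uu_x=0$ describes long
internal waves in one space dimension. Adding a transverse dispersion
of Zakharov-Kuznetsov type leads to the
Benjamin-Ono-Zakharov-Kuznetsov (BO-ZK) equation, which arises in models
of electromigration \cite{Jorge,Latorre}. Its initial-value problem
(IVP) is
\begin{equation}\label{bozk}
\begin{cases}
u_t+\Hil\partial_x^2u+u_{xyy}+uu_x=0,\quad (x,y)\in\R^2,\ t>0,\\
u(0,x,y)=\phi(x,y).
\end{cases}
\end{equation}
Here $u$ is real, and $\Hil$ is the Hilbert transform in $x$, with
symbol $-i\sgn\xi$. Local well-posedness in a space $X$ will mean
existence and uniqueness of a solution which is continuous with values
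in $X$ and depends continuously on $\phi$.

We begin with what is known about \eqref{bozk}. Esfahani and Pastor
\cite{EP2} showed that the flow map is not $C^2$ on any $H^s(\R^2)$,
which rules out Picard iteration. Cunha and Pastor obtained local
well-posedness for $s>2$ by parabolic regularization \cite{CP14}. They
then adapted the method of Koch and Tzvetkov \cite{KT} to prove the
following result \cite[Theorem 1.1]{CP16}.

\medskip
\noindent{\bf Theorem A.} {\em If $s>11/8$, then \eqref{bozk} is locally
well-posed in $H^s(\R^2)$, with uniqueness among the solutions for which
$u_x\in L^1([0,T];L^\infty(\R^2))$. On the ball of radius $R$ one can
take $T\geq cR^{-8}$ (see Remark \ref{life} for small $R$).}
\medskip

Nascimento \cite{N20} reached $s>5/4$ by combining the energy method
with a refined Strichartz estimate in the style of Kenig \cite{Kenig}.
In a recent preprint \cite{N26} he reaches $s>19/16$ with the help of
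maximal function estimates, microlocal smoothing and a normal form.
Ribaud and Vento \cite{RV} used short-time Bourgain spaces to treat, in
anisotropic Sobolev spaces, the equation in which the two dispersive
terms have the opposite relative sign. All these arguments below $H^2$
split the solution into dyadic pieces and follow each piece on time
intervals whose length depends on its frequency.

The purpose of this paper is to prove Theorem A without that machinery.
Let $B_R$ be the closed ball of radius $R$ about the origin of
$H^s(\R^2)$, and let
$\mathcal Z_{s,r}=H^s(\R^2)\cap L^2((1+x^2+y^2)^r\,dxdy)$. We prove the
following two statements.

\begin{theorem}\label{main}
Let $s>5/4$. There is $c_0=c_0(s)\in(0,1]$ with the following property.
If $R>0$ and $T=c_0(1+R)^{-2}$, then for each $\phi\in B_R$ the IVP
\eqref{bozk} has a solution with
\[
u\in C([0,T];H^s(\R^2))\quad\text{and}\quad
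\nabla u\in L^1([0,T];L^\infty(\R^2)).
\]
It is the only solution in $C([0,T];H^s(\R^2))$ for which
$u_x\in L^1([0,T];L^\infty(\R^2))$. The map $\phi\mapsto u$ is
continuous from $B_R$ to $C([0,T];H^s(\R^2))$.
\end{theorem}

\begin{theorem}\label{weighted}
Suppose also that $0\le r\le1$ and $s\geq2r$. Then $\phi\mapsto u$ maps
$B_R\cap\mathcal Z_{s,r}$, with the norm of $\mathcal Z_{s,r}$,
continuously into $C([0,T];\mathcal Z_{s,r})$.
\end{theorem}

Theorem \ref{main} contains Theorem A, and Theorem \ref{weighted}
contains both parts of \cite[Theorem 1.2]{CP16}. The range $s>5/4$ is
already that of \cite{N20}; our contribution is the proof.

The main idea is as follows. Put $L=\Hil\partial_x^2+\partial_x\partial_y^2$
and $D=|\partial_x|$. Since $D\Hil=-\partial_x$, adding $Du$ to both
sides of the equation gives
\begin{equation}\label{trick}
u_t+(L+D)u=D\Big(u+\frac12\Hil(u^2)\Big).
\end{equation}
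The added term is no rougher than the nonlinearity, so it costs nothing
on the right. On the left it produces the semigroup $e^{-t(L+D)}$, which
gains almost $3/4$ of an $x$-derivative as a map from $L^2$ to
$L^1_TL^\infty$. This gain follows from a pointwise kernel bound and the
Cauchy-Schwarz inequality. Duhamel's formula then bounds
$\nabla u$ in $L^1_TL^\infty$ by the norms of $u$ and $u^2$ in $H^s$,
for $s>2-3/4$. For the rest we need only the energy estimates in $L^2$
and in $H^k$ with $k$ an integer. One weighted inequality deduced from
them gives the $H^s$ bound, the convergence of the Galerkin
approximations and the continuity of the flow. In particular, we do not
assume the theory for $s>2$.

Several earlier ideas enter this argument. The damping $e^{-t|\xi|}$
selects the time scale $|\xi|^{-1}$, and so replaces the short intervals
of \cite{KT,Kenig}. A related imaginary shift of the symbol occurs in
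the norms of Ionescu, Kenig and Tataru \cite{IKT}, and Strichartz
estimates for equations which are themselves damped are developed in
\cite{AH}. We have not found the device \eqref{trick} in earlier work on
this problem. The kernel is computed by a Fresnel integral and van der
Corput's lemma, as for the undamped group in \cite[Section 3]{RV} and
\cite[Section 3]{N26}. Lemma \ref{interp} is a direct version of the
nonlinear interpolation argument of Tartar \cite{Tartar} and Bona and
Scott \cite{BS}, which was adapted to quasilinear flows by Alazard,
Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. Its weights play the role of
the dyadic weights in \cite{KT}. Theorem \ref{weighted} is proved by the
truncated weight method of Fonseca and Ponce \cite{FP}, as in
\cite{CP14,CP16}.

\begin{remark}\label{life}
The bound $T\geq cR^{-8}$ is written in \cite{CP16} with no restriction
on $R$. It is obtained there by a scaling with $\lambda<1$ and
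$T=\lambda^2$, so the bound established is
$T\geq c\min\{1,R^{-8}\}$. We read Theorem A in this sense, as does the
form $c(1+R)^{-8}$ in \cite{N26}. Our time is at least
$\frac{c_0}{4}\min\{1,R^{-2}\}$, which is stronger.

We do not prove $T\geq cR^{-8}$ uniformly as $R\to0$. That statement
would amount to global existence for all data, which \cite{CP16} does
not claim. Indeed, the equation is invariant under
$u\mapsto\lambda u(\lambda^2t,\lambda x,\lambda^{1/2}y)$, and the $H^s$
norm of the rescaled datum is $\lambda^{1/4}(\|\phi\|_{L^2}+o(1))$ as
$\lambda\to0$. Every datum would thus have a lifespan of at least
$c(2\|\phi\|_{L^2})^{-8}$, and the $L^2$ norm is conserved.
\end{remark}

Section \ref{prelim} fixes the notation and contains the estimate for
the damped semigroup and the energy estimates. Theorem \ref{main} is
proved in Section \ref{proof1} and Theorem \ref{weighted} in Section
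\ref{proof2}.

\section{Notation and Preliminary Results}\label{prelim}

Functions of $z=(x,y)$ are real-valued, and the Fourier transform is
unitary, with variable $\zeta=(\xi,\eta)$. We write $\|\cdot\|_p$ for
the norm of $L^p(\R^2)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the
norm and inner product of $L^2(\R^2)$. We set
$\jap\zeta=(1+|\zeta|^2)^{1/2}$,
$\|f\|_{H^s}=\|\jap\zeta^s\hat f\|$ and $L^p_TX=L^p([0,T];X)$. Equations
are understood in the sense of distributions. From now on $s>5/4$ and an
integer $k>s+1$ are fixed, and $0<T\le1$. Constants $c$ depend only on
$s$, $k$ and the exponents $\varepsilon$, $r$ below. Constants $c_R$ may
also depend on $R$.

For $N>0$, let $P_N$ be the orthogonal projection onto the frequencies
$\jap\zeta\le N$. The operator $L$ is skew-adjoint, and the semigroup
$W(t)=e^{-t(L+D)}$ has the symbol
\[
e^{it\xi(\eta^2-|\xi|)}e^{-t|\xi|},\qquad t\geq0.
\]

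The proof of Theorem \ref{main} uses three textbook inequalities. The
first is the Sobolev inequality with its companion, the algebra
property:
\begin{equation}\label{algebra}
\|f\|_\infty\le c\|f\|_{H^s},\qquad
\|fg\|_{H^s}\le c\|f\|_{H^s}\|g\|_{H^s}.
\end{equation}
The second is the Gagliardo-Nirenberg inequality \cite{Nirenberg}: for
integers $0\le j\le l$, $l\geq1$, and $f\in H^\infty(\R^2)$,
\begin{equation}\label{GN}
\|\nabla^jf\|_{2l/j}\le c_l\|f\|_\infty^{1-j/l}\|\nabla^lf\|^{j/l}.
\end{equation}
The third is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}.
If $\Phi$ is real and smooth on $(0,\infty)$ with
$|\Phi''|\geq\lambda>0$, and $A\in C^1(0,\infty)$ is integrable and
tends to zero at infinity, then
\begin{equation}\label{vdc}
\Big|\int_0^\infty e^{i\Phi}A\,d\xi\Big|
\le c\lambda^{-1/2}\int_0^\infty|A'|\,d\xi.
\end{equation}

Dispersion enters only through the following lemma.

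\begin{lemma}\label{linear}
Let $0<\varepsilon\le1/4$, and let $f\in L^2$ have a compactly supported
Fourier transform. Then
\[
\|W(t)f\|_{L^1_TL^\infty}\le cT^{1/2}\|f\|,\qquad
\|D^{3/4-\varepsilon}W(t)f\|_{L^1_TL^\infty}\le c\|f\|.
\]
\end{lemma}

\begin{proof}
Let $b=0$ or $b=3/4-\varepsilon$, and put $V(t)=D^bW(t)$. For
$t\neq t'$ in $(0,T)$, write $\tau=t-t'$ and $a=t+t'$. The operator
$V(t)V(t')^*$ has the symbol
\[
|\xi|^{2b}e^{-a|\xi|}e^{-i\tau\xi|\xi|}\,e^{i\tau\xi\eta^2}.
\]
For fixed $\xi\neq0$ the last factor is a one-dimensional
Schr\"odinger propagator. It acts in $y$ by convolution with
$(4\pi|\tau\xi|)^{-1/2}e^{i\frac\pi4\sgn(\tau\xi)}e^{-iy^2/(4\tau\xi)}$.
We invert the Fourier transform in $\xi$, where the integral converges
absolutely and the two half-lines give conjugate contributions. It
follows that $V(t)V(t')^*$ acts on test functions by convolution with
\begin{gather*}
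G_{t,t'}(x,y)=\frac{1}{2\pi^{3/2}|\tau|^{1/2}}\,
\mathrm{Re}\Big(e^{i\frac\pi4\sgn\tau}
\int_0^\infty e^{i\Phi(\xi)}\xi^{2b-1/2}e^{-a\xi}\,d\xi\Big),\\
\Phi(\xi)=x\xi-\tau\xi^2-\frac{y^2}{4\tau\xi}.
\end{gather*}
Taking absolute values, we get
\begin{equation}\label{G1}
\|G_{t,t'}\|_\infty\le c|\tau|^{-1/2}a^{-2b-1/2}.
\end{equation}
When $b=3/4-\varepsilon$ we also use the oscillation. The two terms of
$\Phi''=-2\tau-y^2/(2\tau\xi^3)$ have the same sign, so
$|\Phi''|\geq2|\tau|$. The amplitude $\xi^{1-2\varepsilon}e^{-a\xi}$ has
total variation $ca^{2\varepsilon-1}$. Hence \eqref{vdc} gives
$\|G_{t,t'}\|_\infty\le c|\tau|^{-1}a^{2\varepsilon-1}$. The geometric
mean of this bound and \eqref{G1}, with weights $1-2\varepsilon$ and
$2\varepsilon$, is
\begin{equation}\label{G2}
\|G_{t,t'}\|_\infty\le c|\tau|^{\varepsilon-1}a^{-1}.
\end{equation}
Set $I=\int_0^T\!\int_0^T\|G_{t,t'}\|_\infty\,dt'dt$. Since
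$a\geq\max\{t,t'\}$, \eqref{G1} gives $I\le cT$ for $b=0$, and
\eqref{G2} gives $I\le c\int_0^Tt^{\varepsilon-1}dt\le c$ for
$b=3/4-\varepsilon$.

Now let $g\in C_0^\infty((0,T)\times\R^2)$ satisfy $\|g(t)\|_1\le1$ for
all $t$. Then
\[
\Big\|\int_0^TV(t)^*g(t)\,dt\Big\|^2
=\int_0^T\!\!\int_0^T\big(G_{t,t'}*g(t'),g(t)\big)\,dt'dt\le I.
\]
By the Cauchy-Schwarz inequality,
$|\int_0^T(V(t)f,g(t))\,dt|\le I^{1/2}\|f\|$. The supremum of the left
side over $g$ is $\|V(t)f\|_{L^1_TL^\infty}$.
\end{proof}

We construct solutions from the Galerkin equations
\begin{equation}\label{galerkin}
u_t+Lu+P_n(uu_x)=0,\qquad u(0)=P_n\phi,\qquad n=1,2,\dots
\end{equation}
This is an ordinary differential equation in the Hilbert space
$P_nL^2\subset H^\infty$, with a locally Lipschitz vector field. It
conserves $\|u\|$, because $(Lu,u)=(uu_x,u)=0$. It therefore has a
unique global solution, which we call $S_n(t)\phi$.

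The next lemma is the central estimate of the paper.

\begin{lemma}\label{gradient}
If $u=S_n(t)\phi$ and $M=\|u\|_{L^\infty_TH^s}$, then
\[
\|\nabla u\|_{L^1_TL^\infty}\le c(T^{1/2}M+TM^2).
\]
\end{lemma}

\begin{proof}
As in \eqref{trick}, we have $u_t+(L+D)u=DF$ with
$F=u+\frac12\Hil P_n(u^2)$. Let $\varepsilon=\min\{s-5/4,1/4\}$. By
Duhamel's formula,
\[
\nabla u(t)=W(t)\nabla u(0)
+\int_0^tD^{3/4-\varepsilon}W(t-t')\,D^{1/4+\varepsilon}\nabla F(t')\,dt'.
\]
Take the $L^\infty$ norm, integrate in $t$, and exchange the two time
integrals. Lemma \ref{linear} gives
\[
\|\nabla u\|_{L^1_TL^\infty}\le cT^{1/2}\|\nabla u(0)\|
+c\int_0^T\|D^{1/4+\varepsilon}\nabla F(t')\|\,dt'.
\]
Since $5/4+\varepsilon\le s$, the last integrand is at most
$c\|F\|_{H^s}\le c(M+M^2)$, by \eqref{algebra}.
\end{proof}

We close the section with the two classical energy estimates.

\begin{lemma}\label{difference}
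Let $u,v\in C([0,T];H^s)$, with $u_x,v_x\in L^1_TL^\infty$, satisfy
\[
u_t+Lu+uu_x=f,\qquad v_t+Lv+vv_x=g,
\]
where $f,g\in C([0,T];L^2)$. Then $w=u-v$ satisfies
\[
\|w\|_{L^\infty_TL^2}^2\le
\exp\Big(\frac12\|u_x+v_x\|_{L^1_TL^\infty}\Big)
\Big(\|w(0)\|^2+2\int_0^T|(f-g,w)|\,dt\Big).
\]
\end{lemma}

\begin{proof}
With $h=u+v$ we have $w_t+Lw=f-g-\frac12\partial_x(hw)$. The right side
belongs to $C([0,T];L^2)$ by \eqref{algebra}, so
$e^{tL}w\in C^1([0,T];L^2)$. As $e^{tL}$ is unitary,
\[
\frac{d}{dt}\|w\|^2=2(f-g,w)-(\partial_x(hw),w)
=2(f-g,w)-\frac12\int h_xw^2.
\]
Gronwall's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{energy}
If $u=S_n(t)\phi$, then
$\|u\|_{L^\infty_TH^k}\le
c\|P_n\phi\|_{H^k}\exp(c\|\nabla u\|_{L^1_TL^\infty})$.
\end{lemma}

\begin{proof}
Let $|\alpha|=k$. Since $P_nu=u$,
\[
\frac12\frac{d}{dt}\|\partial^\alpha u\|^2
=\frac12\int u_x(\partial^\alpha u)^2
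-\big(\partial^\alpha(uu_x)-u\,\partial^\alpha u_x,\partial^\alpha u\big).
\]
By Leibniz's rule,
\[
|\partial^\alpha(uu_x)-u\,\partial^\alpha u_x|
\le c\sum_{j=0}^{k-1}|\nabla^j\nabla u|\,|\nabla^{k-1-j}\nabla u|.
\]
H\"older's inequality and \eqref{GN}, with $f=\nabla u$ and $l=k-1$,
bound the $L^2$ norm of this sum by $c\|\nabla u\|_\infty\|\nabla^ku\|$.
Now sum over $\alpha$, apply Gronwall's lemma, and recall that $\|u\|$
is conserved.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

We treat uniqueness, existence and continuous dependence in turn. The
last two come from the single inequality \eqref{master} below.

\subsection{Uniqueness}
Apply Lemma \ref{difference} with $f=g=0$ and $w(0)=0$.

\subsection{Existence}
Fix $R>0$ and define
\[
K_n(T)=\sup_{\phi\in B_R}\|\nabla S_n(t)\phi\|_{L^1_TL^\infty}.
\]
For $\phi\in B_R$ we have
$\|\nabla S_n(t)\phi\|_\infty\le cn^2\|S_n(t)\phi\|\le cn^2R$. Thus
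$K_n$ is a Lipschitz function of $T$, and $K_n(0)=0$.

For $\Lambda\geq1$, set
\[
m(N)=N^s\min\{1,N/\Lambda\},\qquad
\|f\|_{s,\Lambda}=\|m(\jap\zeta)\hat f\|.
\]
These norms measure the part of $f$ at high frequencies. For $f\in H^s$,
\begin{equation}\label{norms}
\|f\|_{s,\Lambda}\le\|f\|_{s,1}=\|f\|_{H^s}
\le\Lambda^s\|f\|+\|f\|_{s,\Lambda},
\qquad \lim_{\Lambda\to\infty}\|f\|_{s,\Lambda}=0,
\end{equation}
where the limit follows from dominated convergence.

\begin{lemma}\label{interp}
If $K_n(T)\le1$, then
$\|S_n(t)\phi\|_{s,\Lambda}\le c\|\phi\|_{s,\Lambda}$ for all
$\phi\in B_R$, $t\in[0,T]$ and $\Lambda\geq1$.
\end{lemma}

\begin{proof}
For $N>0$, let $u=S_n(t)\phi$ and $v=S_n(t)P_N\phi$. Both data lie in
$B_R$. Lemma \ref{difference} applies with $f=(1-P_n)(uu_x)$ and
$g=(1-P_n)(vv_x)$, which are orthogonal to $u-v$. Together with Lemma
\ref{energy} it gives
\[
\|u-v\|\le c\|(1-P_N)\phi\|,\qquad
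\|v\|_{H^k}\le c\|P_N\phi\|_{H^k}.
\]
Since $\|(1-P_N)u\|\le\|u-v\|+N^{-k}\|v\|_{H^k}$, we obtain
\begin{equation}\label{tail}
\int_{\jap\zeta>N}|\hat u|^2\,d\zeta
\le c\int\min\{1,\jap\zeta/N\}^{2k}|\hat\phi|^2\,d\zeta.
\end{equation}
For any $\mu>0$, the ratio $m(N)/m(\mu)$ lies between $(N/\mu)^s$ and
$(N/\mu)^{s+1}$. Because $k>s+1$, it follows that
\[
\int_0^\mu m(N)^2\,\frac{dN}{N}\geq\frac{m(\mu)^2}{2s+2},\qquad
\int_0^\infty\min\{1,\mu/N\}^{2k}m(N)^2\,\frac{dN}{N}\le c\,m(\mu)^2.
\]
Multiply \eqref{tail} by $m(N)^2/N$, integrate over $N>0$, and use these
two bounds with $\mu=\jap\zeta$.
\end{proof}

\begin{lemma}\label{bootstrap}
If $c_0=c_0(s)$ is small enough and $T=c_0(1+R)^{-2}$, then
$K_n(T)\le1$ for every $n$.
\end{lemma}

\begin{proof}
Otherwise $K_n(T')=1$ for some $n$ and some $T'<T$. Lemma \ref{interp}
with $\Lambda=1$ gives $\|S_n(t)\phi\|_{H^s}\le cR$ for $t\le T'$ and
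$\phi\in B_R$. By Lemma \ref{gradient},
\[
1=K_n(T')\le c(T^{1/2}R+TR^2)\le c(c_0^{1/2}+c_0),
\]
which is false for small $c_0$.
\end{proof}

Fix this $T$. Let $\phi,\psi\in B_R$ and $n'\geq n$, and put
$u=S_n(t)\phi$ and $v=S_{n'}(t)\psi$. Both are bounded by $cR$ in $H^s$,
by Lemmas \ref{interp} and \ref{bootstrap}. We use Lemma
\ref{difference} with $f=(1-P_n)(uu_x)$ and $g=(1-P_{n'})(vv_x)$. By
\eqref{algebra},
\[
\|f\|+\|g\|\le n^{1-s}\big(\|uu_x\|_{H^{s-1}}+\|vv_x\|_{H^{s-1}}\big)
\le cR^2n^{1-s}.
\]
Also $\|u(0)-v(0)\|\le\|\phi-\psi\|+Rn^{-s}$. Therefore
$\|u-v\|_{L^\infty_TL^2}\le c\|\phi-\psi\|+c_Rn^{(1-s)/2}$. By
\eqref{norms} and Lemma \ref{interp}, for every $\Lambda\geq1$,
\begin{equation}\label{master}
\begin{split}
\|S_n(t)\phi-S_{n'}(t)\psi\|_{L^\infty_TH^s}
\le{}&\Lambda^s\big(c\|\phi-\psi\|+c_Rn^{(1-s)/2}\big)\\
&+c\|\phi\|_{s,\Lambda}+c\|\psi\|_{s,\Lambda}.
\end{split}
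\end{equation}

Take $\psi=\phi$. Choosing first $\Lambda$ and then $n$ large, we see
that $u_n=S_n(t)\phi$ is a Cauchy sequence in $C([0,T];H^s)$. Call its
limit $u=S(t)\phi$. By \eqref{algebra}, $P_n(u_n\partial_xu_n)\to uu_x$
in $C([0,T];L^2)$, so $u$ solves \eqref{bozk}. For each $t$ we have
$\nabla u_n(t)\to\nabla u(t)$ in $L^2$, and hence
$\|\nabla u(t)\|_\infty\le\liminf\|\nabla u_n(t)\|_\infty$. Fatou's
lemma now gives
\begin{equation}\label{final}
\|\nabla u\|_{L^1_TL^\infty}\le1,
\qquad\text{and we also have}\qquad \|u\|_{L^\infty_TH^s}\le cR.
\end{equation}

\subsection{Continuous Dependence}
Let $n'=n\to\infty$ in \eqref{master}, and use
$\|\psi\|_{s,\Lambda}\le\|\phi\|_{s,\Lambda}+\|\phi-\psi\|_{H^s}$. We get
\[
\|S(t)\phi-S(t)\psi\|_{L^\infty_TH^s}
\le c\Lambda^s\|\phi-\psi\|_{H^s}+c\|\phi\|_{s,\Lambda}.
\]
For fixed $\phi$, the last term is small when $\Lambda$ is large. Once
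$\Lambda$ is fixed, the other term tends to zero as $\psi\to\phi$ in
$H^s$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{weighted}}\label{proof2}

For $0<\delta\le1$ we use the bounded weights
\[
\rho=\frac{\jap z}{1+\delta\jap z}\geq\frac12,\qquad p=\rho^r.
\]
No constant below depends on $\delta$. The first and second derivatives
of $\rho$ are uniformly bounded. Since $0\le r\le1$, this gives
\begin{equation}\label{weights}
|\partial^\alpha p|\le c,\qquad
|\partial^\alpha(p^2)|\le c\rho^{2r-1}\le cp^2,\qquad |\alpha|=1,2.
\end{equation}
We also need Calder\'on's commutator theorem \cite{Calderon}, in the
form given in \cite[Lemma 3.1]{DMP}:
\begin{equation}\label{calderon}
\|q\Hil f'-\Hil(qf')\|_{L^2(\R)}
\le c\|q'\|_{L^\infty(\R)}\|f\|_{L^2(\R)}.
\end{equation}

\begin{lemma}\label{linweight}
If $v\in H^\infty$, then $|(Lv,p^2v)|\le c(\|pv\|^2+\|v\|_{H^s}^2)$.
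\end{lemma}

\begin{proof}
We have
\[
p\Hil v_{xx}-\Hil(pv)_{xx}
=p\Hil v_{xx}-\Hil(pv_{xx})-\Hil(2p_xv_x+p_{xx}v).
\]
The right side is bounded in $L^2$ by $c\|v\|_{H^1}$, by
\eqref{weights} and \eqref{calderon}. Since $\Hil\partial_x^2$ is
skew-adjoint, $|(\Hil v_{xx},p^2v)|\le c\|v\|_{H^1}\|pv\|$. Next,
integration by parts gives
\[
(v_{xyy},p^2v)=\int(p^2)_{yy}vv_x+(p^2)_yv_xv_y+\tfrac12(p^2)_xv_y^2.
\]
By \eqref{weights}, it remains to bound $\int\rho^{2r-1}|\nabla v|^2$.
For $r\le1/2$ this is at most $c\|v\|_{H^1}^2$.

Let $r>1/2$. Fix an even $\chi\in C_0^\infty$ with integral $1$,
supported in the unit disc. For $j\geq0$, put
$\chi_j(z)=4^j\chi(2^jz)$ and $A_j=\{4^{j-1}\le\rho<4^j\}$. Then
\[
\int\rho^{2r-1}|\nabla v|^2\le2\sum_{j\geq0}4^{j(2r-1)}
\Big(\|\nabla\chi_j*v\|_{L^2(A_j)}^2+\|\nabla(v-\chi_j*v)\|^2\Big).
\]
Since $|\nabla\log\rho|\le c$, the weight $\rho$ is comparable to $4^j$
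on the set $A_j^*$ of points within distance $1$ of $A_j$. In
particular, these sets have bounded overlap. As
$\|\nabla\chi_j\|_1=c2^j$, the first terms contribute at most
$c\sum_j4^{2rj}\|v\|_{L^2(A_j^*)}^2\le c\|pv\|^2$. Because $\chi$ is
even, the symbol of $v\mapsto v-\chi_j*v$ is bounded by
$c\min\{1,4^{-j}|\zeta|^2\}$. Summing two geometric series, we find
\[
\sum_{j\geq0}4^{j(2r-1)}|\zeta|^2\min\{1,4^{-j}|\zeta|^2\}^2
\le c|\zeta|^{4r}.
\]
So the second terms contribute at most
$c\|v\|_{H^{2r}}^2\le c\|v\|_{H^s}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $\phi,\psi\in B_R\cap\mathcal Z_{s,r}$, and set
$v=S(t)\phi-S(t)\psi$ and $h=S(t)\phi+S(t)\psi$. Then $v_t+Lv=F$, where
$F=-\frac12\partial_x(hv)\in C([0,T];L^2)$. By \eqref{weights},
\[
2|(F,p^2v)|=\frac12\Big|\int\big(h(p^2)_x-h_xp^2\big)v^2\Big|
\le c\beta\|pv\|^2,\qquad \beta=1+\|h\|_\infty+\|h_x\|_\infty,
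\]
and $\int_0^T\beta\,dt\le c_R$ by \eqref{final}. Differentiate
$\|pP_Nv\|^2$ in time and apply Lemma \ref{linweight} to $P_Nv$. Then
integrate and let $N\to\infty$, which is allowed because $p$ is bounded.
For $0\le t_1\le t_2\le T$ this yields
\begin{equation}\label{twosided}
\Big|\|pv(t_2)\|^2-\|pv(t_1)\|^2\Big|
\le c\int_{t_1}^{t_2}\big(\beta\|pv\|^2+\|v\|_{H^s}^2\big)\,dt.
\end{equation}
Gronwall's lemma, followed by monotone convergence as
$\delta\downarrow0$, gives
\begin{equation}\label{wlip}
\|\jap z^rv\|_{L^\infty_TL^2}\le
c_R\big(\|\jap z^r(\phi-\psi)\|+\|v\|_{L^\infty_TH^s}\big).
\end{equation}

Take first $\psi=0$, so that $v=u=S(t)\phi$. By \eqref{wlip},
$\jap z^ru(t)$ is bounded in $L^2$. It is weakly continuous, since
$u\in C([0,T];L^2)$. Its norm is continuous, since we may now let
$\delta\downarrow0$ in \eqref{twosided}. Hence
$u\in C([0,T];\mathcal Z_{s,r})$. For general $\psi$, inequality
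\eqref{wlip} and Theorem \ref{main} give the continuous dependence on
the data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, and C. Zuily,
Nonlinear interpolation and the flow map for quasilinear equations,
arXiv:2410.06909, 2024.

\bibitem{AH} D. Ars\'enio and H. Houamed, Damped Strichartz estimates
and the incompressible Euler-Maxwell system, {\em Anal. PDE} 18,
1309--1384, 2025.

\bibitem{BS} J. Bona and R. Scott, Solutions of the Korteweg-de Vries
equation in fractional order Sobolev spaces, {\em Duke Math. J.} 43,
87--99, 1976.

\bibitem{Calderon} A. P. Calder\'on, Commutators of singular integral
operators, {\em Proc. Nat. Acad. Sci. U.S.A.} 53, 1092--1099, 1965.

\bibitem{CP14} A. Cunha and A. Pastor, The IVP for the
Benjamin-Ono-Zakharov-Kuznetsov equation in weighted Sobolev spaces,
{\em J. Math. Anal. Appl.} 417, 660--693, 2014.

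\bibitem{CP16} A. Cunha and A. Pastor, The IVP for the
Benjamin-Ono-Zakharov-Kuznetsov equation in low regularity Sobolev
spaces, arXiv:1601.02803, 2016.

\bibitem{DMP} L. Dawson, H. McGahagan, and G. Ponce, On the decay
properties of solutions to a class of Schr\"odinger equations,
{\em Proc. Amer. Math. Soc.} 136, 2081--2090, 2008.

\bibitem{EP2} A. Esfahani and A. Pastor, Ill-posedness results for the
(generalized) Benjamin-Ono-Zakharov-Kuznetsov equation, {\em Proc. Amer.
Math. Soc.} 139, 943--956, 2011.

\bibitem{FP} G. Fonseca and G. Ponce, The IVP for the Benjamin-Ono
equation in weighted Sobolev spaces, {\em J. Funct. Anal.} 260,
436--459, 2011.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig, and D. Tataru, Global
well-posedness of the KP-I initial-value problem in the energy space,
{\em Invent. Math.} 173, 265--304, 2008.

\bibitem{Jorge} M. C. Jorge, G. Cruz-Pacheco, L. Mier-y-Teran-Romero,
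and N. F. Smyth, Evolution of two-dimensional lump nanosolitons for the
Zakharov-Kuznetsov and electromigration equations, {\em Chaos} 15,
037104, 2005.

\bibitem{Kenig} C. E. Kenig, On the local and global well-posedness
theory for the KP-I equation, {\em Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 21, 827--838, 2004.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the
Benjamin-Ono equation in $H^s(\R)$, {\em Int. Math. Res. Not.} 2003,
1449--1464, 2003.

\bibitem{Latorre} J. C. Latorre, A. A. Minzoni, N. F. Smyth, and
C. A. Vargas, Evolution of Benjamin-Ono solitons in the presence of weak
Zakharov-Kuznetsov lateral dispersion, {\em Chaos} 16, 043103, 2006.

\bibitem{N20} A. C. Nascimento, On special regularity properties of
solutions of the Benjamin-Ono-Zakharov-Kuznetsov (BO-ZK) equation,
{\em Commun. Pure Appl. Anal.} 19, 4285--4325, 2020.

\bibitem{N26} A. C. Nascimento, On the local well-posedness of the
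Benjamin-Ono-Zakharov-Kuznetsov equation, arXiv:2609.02423, 2026.

\bibitem{Nirenberg} L. Nirenberg, On elliptic partial differential
equations, {\em Ann. Scuola Norm. Sup. Pisa} 13, 115--162, 1959.

\bibitem{RV} F. Ribaud and S. Vento, Local and global well-posedness
results for the Benjamin-Ono-Zakharov-Kuznetsov equation, {\em Discrete
Contin. Dyn. Syst.} 37, 449--483, 2017.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals, Princeton University Press,
1993.

\bibitem{Tartar} L. Tartar, Interpolation non lin\'eaire et
r\'egularit\'e, {\em J. Funct. Anal.} 9, 469--489, 1972.

\end{thebibliography}
\end{document}
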